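\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage{algorithm}
\usepackage[noend]{algpseudocode}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}

\newcommand{\bE}{\mathbb{E}}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\bI}{\mathbf{1}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cl}{\operatorname{cl}}
\newcommand{\ALG}{\mathrm{ALG}}
\newcommand{\EA}{\mathrm{EA}}
\newcommand{\eps}{\varepsilon}

\title{Forward-backward Contention Resolution Beats $1/2$ on Every Matroid}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We ask how random the arrival order must be for online selection under a matroid constraint to beat $1/2$, the tight guarantee for a fixed order. For rank-1 matroids, a single coin flip that may reverse the order is known to be enough, both for prophet inequalities \cite{ADK21} and for contention resolution schemes (CRS) \cite{MMS25}. We show that it is enough for every matroid. We obtain a $0.55$-selectable forward-backward CRS, and hence a two-order matroid prophet inequality and an online rationing guarantee with the same ratio. To our knowledge, no ratio above $1/2$ was known for general matroids under a constant number of prescribed orders.

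More generally, we characterize the arrival distributions that beat $1/2$. Let $p$ be the smallest probability with which one given element precedes another. We prove that the best guarantee valid for all matroids lies between $1/2+p/10$ and $1/2+p/2$, for both CRS and prophet inequalities. Thus, the advantage over $1/2$ is determined, up to a factor of $5$, by instances with two elements. Our prophet inequality uses fixed thresholds and a fixed direct sum of minors, and needs to know nothing about the order except $p$. A variant achieves $1/2+p/20$ even if an adversary picks the arrival distribution after seeing all of the values. The exact forward-backward constant for matroid CRS remains open, between $0.55$ and the rank-1 value $1/(1+e^{-1/2})\approx0.622$.
\end{abstract}

\section{Introduction}

It is a disadvantage to be last in line. When a scarce resource is handed out online, those who come early may use it up, and it is costly to hold it back for someone who may never need it. Under any matroid constraint, this costs exactly a factor of $1/2$ in the worst case \cite{KW12,LS18}. Shuffling the line uniformly raises the guarantee to $1-1/e$ \cite{EHKS18,LS18}, but a full shuffle is often unavailable. A delivery route, for example, can be driven backward at no extra cost, while visiting its stops in random order would be wasteful.

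With this application in mind, Ma, MacRury and Stein \cite{MMS25} studied contention resolution schemes (CRS) when the elements arrive in a given order or its reverse, each with probability $1/2$. The same two orders had been studied for single-choice prophet inequalities by Arsenis, Drosis and Kleinberg \cite{ADK21}. For one unit of supply, reversal recovers nearly all of the benefit of a full shuffle. The authors of \cite{MMS25} also treat a knapsack, and ask where the forward-backward order stands for other constraint systems, matroids among them. For general matroids, it was not known whether reversal helps at all.

In this paper we show that it does, and we identify the property of the order that is responsible: every pair of elements must have a non-negligible chance of arriving either way around. This condition is necessary already for two elements, and we prove that it is sufficient for all matroids. We describe the rationing problem in Section~\ref{sec:rationingPrelim}, the selection problems in Section~\ref{sec:crsPrelim}, and our results in Section~\ref{sec:results}.

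\subsection{Rationing Preliminaries}\label{sec:rationingPrelim}

Let $M$ be a matroid on $[n]:=\{1,\dots,n\}$, where $n\ge2$, with rank function $r$ and closure operator $\cl$. For a vector $x$ we write $x(S):=\sum_{i\in S}x_i$. The matroid polytope and the base polytope are
\[
P(M):=\{x\in\bR^n_{\ge0}: x(S)\le r(S)\ \forall S\subseteq[n]\},\qquad B(M):=\{x\in P(M):x([n])=r([n])\}.
\]
They are the convex hulls of the indicator vectors of the independent sets and of the bases, respectively \cite{Sch03}. We write $S+i$ for $S\cup\{i\}$, $S-i$ for $S\setminus\{i\}$, and $y^+$ for $\max\{y,0\}$.

\begin{definition}[Mixing]
An \emph{arrival distribution} $\cD$ is a distribution over the orders of $[n]$. For $\Lambda\sim\cD$, write $i<_\Lambda j$ if $i$ arrives before $j$, and let
\[
p(\cD):=\min_{i\ne j}\Pr[i<_\Lambda j]\in[0,1/2].
\]
We call $\cD$ \emph{$p$-mixing} if $p(\cD)\ge p$. Unless stated otherwise, $\Lambda$ is independent of all other randomness.
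\end{definition}

The \emph{forward-backward} distribution, which is uniform over $(1,\dots,n)$ and $(n,\dots,1)$, is $1/2$-mixing. Reversing a fixed order with probability $p\le1/2$ gives a $p$-mixing distribution. Sending each element to one of two rounds by pairwise independent fair coins gives a $1/4$-mixing distribution, however each round is ordered.

\begin{definition}[Matroid Rationing]
Agents $i\in[n]$ have independent demands $D_i\ge0$, with known distributions and finite positive means. An allocation $Y$ is \emph{feasible} if $Y\in P(M)$ and $Y_i\le D_i$ for all $i$. An \emph{offline} rule sees all demands before choosing $Y$. An \emph{online} rule is told $\Lambda$, sees the demands in that order, and must fix $Y_i$ upon seeing $D_i$. The \emph{Type-II service} of agent $i$ is $\bE[Y_i]/\bE[D_i]$, and the \emph{Type-III service} is $\bE[Y_i/D_i]$, where $0/0:=1$.
\end{definition}

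For the rank-1 uniform matroid, the constraint is $\sum_iY_i\le1$, which is the model of \cite{MMS25}. Other matroids express nested regional quotas, several goods that are each acceptable to only some agents, or delivery through a network. In all of these cases, rationing reduces to contention resolution, which is defined in Section~\ref{sec:crsPrelim}.

\begin{theorem}\label{thm:reduction}
Fix $M$ and $\cD$, and suppose that every $x\in P(M)$ admits an $\alpha$-selectable CRS under $\cD$. Then for every feasible offline rule $Y^*$, there is a feasible online rule $Y$ such that
\[
\bE[Y_i\mid D_i]\ge\alpha\,\bE[Y^*_i\mid D_i]\qquad\forall i\in[n].
\]
In particular, every agent receives at least $\alpha$ times its offline Type-II and Type-III service.
\end{theorem}

\subsection{Contention Resolution Preliminaries}\label{sec:crsPrelim}

An input to the \emph{contention resolution problem} is a pair $(M,x)$ with $x\in P(M)$. Each element $i$ is \emph{active} independently with probability $x_i$. A CRS knows $(M,x)$ and $\cD$, is told $\Lambda$, and learns in that order which elements are active. It must accept or reject each active element on arrival, keeping the accepted set independent. It is \emph{$\alpha$-selectable} if it accepts each $i$ with probability at least $\alpha x_i$.

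In the \emph{prophet inequality problem}, the elements instead reveal independent values $X_i\ge0$, with known distributions and finite means. The reward is the total value accepted. We write $X_i=v_i(Q_i)$, where $v_i$ is non-increasing on $(0,1]$ and the \emph{quantiles} $Q_i$ are independent and uniform. We may assume that $Q_i$ is observed, since it can be generated from $X_i$ by randomizing at atoms. The \emph{ex-ante relaxation} is
\[
\EA:=\max_{x\in P(M)}W(x),\qquad\text{where}\quad W(x):=\sum_{i=1}^n\int_0^{x_i}v_i(s)\,ds .
\]
It is at least the \emph{prophet's value} $\bE[\max_{I\text{ independent}}\sum_{i\in I}X_i]$, as one sees by letting $x_i$ be the probability that the prophet takes $i$. An $\alpha$-selectable CRS earns at least $\alpha W(x)$ if we call $i$ active when $Q_i\le x_i$ \cite{FSZ21}. Hence CRS guarantees imply prophet inequalities.

\begin{definition}[Static Policy]
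A \emph{static policy} consists of cutoffs $t\in[0,1]^n$ and a matroid $M'$ on $[n]$ whose independent sets are all independent in $M$. Element $i$ is \emph{eligible} if $Q_i\le t_i$. The policy accepts an arriving element if it is eligible and the accepted set stays independent in $M'$.
\end{definition}

\subsection{Results for Mixing Arrival Orders}\label{sec:results}

\begin{theorem}\label{thm:crs}
For every arrival distribution $\cD$, every matroid $M$ and every $x\in P(M)$, there is a $\left(\frac12+\frac{p(\cD)}{10}\right)$-selectable CRS. In particular, every matroid has a $0.55$-selectable forward-backward CRS.
\end{theorem}

\begin{theorem}\label{thm:hardness}
Fix $\cD$. No online algorithm guarantees more than a $\frac12+\frac{p(\cD)}2$ fraction of the prophet's value on all rank-1 instances with two non-zero values. Consequently, no CRS guarantee valid for all matroids exceeds $\frac12+\frac{p(\cD)}2$.
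\end{theorem}

Theorem~\ref{thm:hardness} is the classical two-element example, and the point is that Theorem~\ref{thm:crs} matches it. If an arrival distribution allows a ratio of $1/2+\eps$ on two-element instances, then it allows $1/2+\eps/5$ on every matroid. By Theorem~\ref{thm:reduction}, reversing a route on half of the days also gives every agent $55\%$ of any offline service level, under any matroid supply constraint.

We do not determine the exact forward-backward constant. No CRS guarantee can exceed $1/(1+e^{-1/2})\approx0.622$, even in rank 1 \cite{MMS25}, and we do not know whether that value is attainable for all matroids.

Theorem~\ref{thm:crs} is derived from a prophet inequality whose policy never looks at the order.

\begin{theorem}\label{thm:static}
Fix $p\in[0,1/2]$, a matroid and the value distributions. There is a single static policy whose expected reward is at least $\left(\frac12+\frac p{10}\right)\EA$ under every $p$-mixing arrival distribution.
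\end{theorem}

In particular, a gambler who may choose between an order and its reverse, as in \cite{ADK21}, obtains $0.55$ of the prophet's value on every matroid.

Finally, the order need not be independent of the values. A \emph{$p$-mixing almighty adversary} sees the policy and all of the quantiles, and then chooses a $p$-mixing distribution from which the order is drawn. For instance, it may choose the worst order for the realized values, subject only to a coin flip that reverses its choice with probability $p$.

\begin{theorem}\label{thm:almighty}
Fix $p\in[0,1/2]$, a matroid and the value distributions. There is a static policy whose expected reward is at least $\left(\frac12+\frac p{20}\right)\EA$ against every $p$-mixing almighty adversary.
\end{theorem}

The case $p=0$ of Theorem~\ref{thm:almighty} is the recent $1/2$ guarantee of Abdi, Banihashem, Hajiaghayi and Mittal \cite{ABHM26}, on whose argument we build.

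\subsection{Technical Overview}\label{sec:overview}

We discuss the forward-backward order here.

\paragraph{Why rank 1 is special.}
Run greedy on a random set $R$ of eligible elements, and let $g_i$ be the probability that $R$ does not span $i$. The elements before $i$ are independent of those after $i$. By the AM--GM inequality, $i$ is therefore unblocked on arrival with probability at least $\sqrt{g_i}$, averaged over the two directions. This is the argument of \cite{ADK21}, and it works in any matroid. In rank 1, all elements have the same $g_i$, which can be tuned so that $\sqrt{g_i}$ is well above $g_i$. In a general matroid, we only control a weighted average of the $g_i$. Each of them could be close to $0$ or $1$, where the square root gains nothing. For example, an edge of a graph that lies in many triangles can be blocked almost surely from both sides.

\paragraph{Layers.}
As in \cite{ABHM26}, we split the matroid into minors, called layers, each with its own scale of values. Consider a layer of rank $\rho$ and scale $1$, and let $F$ be the expected rank of $R$. The layer is chosen so that the expected surpluses $z_i$ of its elements above a threshold form a point of its base polytope. Since a flat carries no more surplus than its rank,
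\begin{equation}\label{eqn:overviewFirst}
F+\sum_iz_ig_i\ge\rho .
\end{equation}
With threshold $1$, the left side is a lower bound on the reward. The ex-ante value is at most twice the sum of the scaled ranks of the layers, which gives the ratio $1/2$.

\paragraph{A second rank inequality.}
We make $i$ eligible with probability $1-e^{-\xi_i}$. Then $F$ is concave in $\xi$ \cite{DRY11}, with gradient $g$. We compare its tangent plane at $\xi$ with its value at a point supported on a basis, choosing that point according to $g$. This yields
\begin{equation}\label{eqn:overviewSecond}
F+\sum_iz_ig_i(1-\ln g_i)\ge\rho+\sum_i\xi_ig_i .
\end{equation}
Both inequalities are equalities in rank 1. Averaging them replaces $g_i$ in \eqref{eqn:overviewFirst} by $g_i(1-\frac12\ln g_i)$, which is at most $\sqrt{g_i}$ and so is something that the two orders deliver. In return, the right side gains $\frac12\sum_i\xi_ig_i$. This gain does not require the $g_i$ to be equal, or to be bounded away from $0$ and $1$.

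\paragraph{Admitting smaller values.}
The gain is negligible when all values above the scale are rare, as in the hard instance for $1/2$. We therefore measure surplus from a lower threshold $\lambda<1$, which improves the upper bound on the ex-ante value. The price is that $z_i$ now includes surplus from values in $(\lambda,1)$, which the policy does not collect. We admit such a value at a rate proportional to its contribution to $z_i$. The gain $\frac12\xi_ig_i$ then cancels the unknown term $z_ig_i$, whatever $g_i$ may be. What remains is a quadratic in one variable, and the constraint $x\in P(M)$ pays for it.

\subsection{Further Related Work}

\paragraph{Matroid selection.}
CRS were introduced in \cite{CVZ14} and brought online in \cite{FSZ21}. Kleinberg and Weinberg \cite{KW12} proved the matroid prophet inequality with ratio $1/2$. Lee and Singla \cite{LS18} extended it to the ex-ante benchmark and converted it into a CRS by duality, a step that we reuse. Ratio $1/2$ has since been achieved by almost non-adaptive policies \cite{KP26}, and by a static policy against an almighty adversary \cite{ABHM26}. Our layers (Lemma~\ref{lem:layers}) are a rescaled version of those in \cite{ABHM26}, and \eqref{eqn:overviewFirst} is their main estimate.

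\paragraph{Uniformly random order.}
The ratio $1-1/e$ for matroids is due to \cite{EHKS18,LS18}. Esfandiari and Hajiaghayi \cite{EH26} recently went beyond it for the prophet benchmark. They also use a tangent inequality for the concave function of Dughmi, Roughgarden and Yan \cite{DRY11}, in their case to analyze one step of an adaptive policy. These analyses average over the identity or the time of an arrival, which is not possible with two orders.

\paragraph{Other arrival models.}
Kesselheim, Kleinberg and Niazadeh \cite{KKN15} give conditions on a non-uniform order under which secretary algorithms succeed. In the single-choice prophet setting, \cite{ADK21} shows that threshold rules achieve exactly $(\sqrt5-1)/2$ with two orders, and $1-1/e$ with pairwise independent permutations. Zhao \cite{Zha25} studies matroid CRS that select their own order. In our model, the arrival distribution is given.

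\section{Reducing from Rationing to CRS to Static Policies}\label{sec:reduction}

We first prove Theorem~\ref{thm:reduction}. It extends the rank-1 reduction of \cite{MMS25}, with a different proof: each agent is allocated the conditional probability that a simulated CRS accepts it.

\begin{proof}[Proof of Theorem~\ref{thm:reduction}]
Let $h_i(D_i):=\bE[Y_i^*\mid D_i]$, which lies in $[0,\min\{D_i,1\}]$, and let $x_i:=\bE[h_i(D_i)]$. Then $x=\bE[Y^*]\in P(M)$ by convexity. Using fresh randomness, declare each $i$ active with probability $h_i(D_i)$. The elements are active independently with probabilities $x_i$. Give only this information to an $\alpha$-selectable CRS, and let $I$ be its output. Define
\[
Y_i:=\Pr[i\in I\mid\Lambda,D_1,\dots,D_n].
\]
Since the CRS is online, $Y_i$ depends only on $\Lambda$ and on the demands that arrive no later than $i$. The vector $Y$ is an average of indicator vectors of independent sets, so $Y\in P(M)$. Only active elements are accepted, so $Y_i\le h_i(D_i)\le D_i$. Hence $Y$ is a feasible online rule.

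If $x_i=0$, there is nothing more to prove for agent $i$. Otherwise, given that $i$ is active, the event $i\in I$ is independent of $D_i$. Thus,
\[
\bE[Y_i\mid D_i]=h_i(D_i)\Pr[i\in I\mid i\text{ is active}]\ge\alpha h_i(D_i).
\]
Taking expectations gives the claim for Type-II service. For Type-III service, first divide by $D_i$ on the event $D_i>0$. On the event $D_i=0$, both rules give service $1$.
\end{proof}

Our positive results all follow from the next theorem, which is proven in Sections~\ref{sec:policy} and~\ref{sec:details}.

\begin{theorem}\label{thm:explicit}
Fix $p\in[0,1/2]$, $M$, $(v_i)_{i=1}^n$ and $x\in P(M)$.
\begin{enumerate}
\item There is a static policy with $t\le x$ whose expected reward is at least $\left(\frac12+\frac p{10}\right)W(x)$ under every $p$-mixing arrival distribution.
\item There is a static policy with $t\le x$ whose expected reward is at least $\left(\frac12+\frac p{20}\right)W(x)$ against every $p$-mixing almighty adversary.
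\end{enumerate}
\end{theorem}

Choosing $x$ to maximize $W$ gives Theorems~\ref{thm:static} and~\ref{thm:almighty}. For the CRS, we use duality as in \cite{LS18}.

\begin{proof}[Proof of Theorem~\ref{thm:crs}]
Let $\alpha:=1/2+p(\cD)/10$. Any static policy with $t\le x$ can be run as a CRS, by drawing $Q_i$ uniformly from $(0,x_i]$ when $i$ is active and treating inactive elements as ineligible. Let $\mathcal Y\subseteq\bR^n$ be the set of acceptance probability vectors of these policies under $\cD$. There are finitely many choices of $M'$, and for each of them the vector is continuous in $t$. Hence $\mathcal Y$ is compact, and $\mathcal C:=\operatorname{conv}(\mathcal Y)-\bR^n_{\ge0}$ is closed and convex.

Suppose that $\alpha x\notin\mathcal C$. Then some $w$ satisfies $w\cdot y<\alpha\,w\cdot x$ for all $y\in\mathcal C$, and $w\ge0$ because $\mathcal C$ is closed downward. Set $v_i(s):=w_i\bI(s\le x_i)$. Then $W(x)=w\cdot x$, and a policy with vector $y\in\mathcal Y$ earns $w\cdot y$. This contradicts part~1 of Theorem~\ref{thm:explicit}. Therefore $\alpha x\in\mathcal C$, so a mixture of static policies is $\alpha$-selectable.
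\end{proof}

\section{Details of the Static Policy}\label{sec:policy}

Fix $M$, $(v_i)_{i=1}^n$ and $x\in P(M)$. Let $E$ be the set of elements $i$ with $\int_0^{x_i}v_i(s)\,ds>0$. This set contains no loop of $M$. The other elements contribute nothing to $W(x)$, and we give them cutoff $0$ and make them loops of $M'$. We assume that $E\neq\emptyset$, as otherwise there is nothing to prove.

We define the policy for a general choice of three parameters, and specify them in Section~\ref{sec:details}.

\begin{definition}\label{def:admissible}
A triple $(\alpha,a,k)$ is \emph{admissible} if $a\ge0$, $0\le k\le1/2$, and
\begin{equation}\label{eqn:admissible}
0\le2\alpha-a\le1,\qquad 2\alpha-1\le k\alpha(\alpha-a).
\end{equation}
Given such a triple, we set $\delta:=k(2\alpha-a)$, $\lambda:=1-\delta$ and $\eta:=k\alpha^2$.
\end{definition}

Observe that $0\le\delta\le k$, so $\lambda\in[1/2,1]$. Also, by \eqref{eqn:admissible},
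\begin{equation}\label{eqn:budget}
\alpha(1+\lambda)+\eta=2\alpha-k\alpha(\alpha-a)\le1 .
\end{equation}

\begin{lemma}[proof in Appendix~\ref{pf:layers}]\label{lem:layers}
There are a partition $E=E_1\cup\dots\cup E_m$ and scales $\theta_1>\dots>\theta_m>0$ with the following properties. Let $S_0:=\emptyset$, $S_\ell:=E_1\cup\dots\cup E_\ell$ and $N_\ell:=(M|S_\ell)/S_{\ell-1}$, and let $\rho_\ell$ be the rank of $N_\ell$.
\begin{enumerate}
\item Each $N_\ell$ is loopless, and the vector with coordinates
\begin{equation}\label{eqn:z}
z_i:=\int_0^{x_i}\left(\frac{v_i(s)}{\theta_\ell}-\lambda\right)^+ds,\qquad i\in E_\ell,
\end{equation}
lies in $B(N_\ell)$.
\item Every independent set of $N_1\oplus\dots\oplus N_m$ is independent in $M$.
\item With $T:=\sum_\ell\theta_\ell\rho_\ell$, we have $\sum_\ell\theta_\ell\,x(E_\ell)\le T$ and $W(x)\le(1+\lambda)T$.
\end{enumerate}
\end{lemma}

We call the matroids $N_\ell$ \emph{layers}. A value $v$, measured in units of the scale of its layer, is admitted at rate
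\[
u(v):=\begin{cases}
1&\text{if }v\ge1,\\
(v-\lambda)/k&\text{if }\lambda<v<1,\\
0&\text{otherwise.}
\end{cases}
\]
The middle range is empty if $k=0$, and $u(v)\in[0,1]$ because $\delta\le k$. Algorithm~\ref{alg:static} adds up these rates for each element, and spends the total on the element's highest values.

\begin{algorithm}[ht]
\caption{Static Policy for Mixing Orders}\label{alg:static}
\begin{algorithmic}[1]
\Require $M$, $(v_i)_{i=1}^n$, $x\in P(M)$, and an admissible triple $(\alpha,a,k)$
\Ensure an independent set $I$ of $M$
\State Compute the layers $N_\ell$ and scales $\theta_\ell$ of Lemma~\ref{lem:layers}.
\For{each $\ell$ and each $i\in E_\ell$}
\State Set $\xi_i:=\int_0^{x_i}u(v_i(s)/\theta_\ell)\,ds$.
\State Set $t_i:=1-e^{-\xi_i}$ (\emph{Poisson cutoffs}) or $t_i:=\xi_i$ (\emph{plain cutoffs}). \Comment{$t_i\le\xi_i\le x_i$}
\EndFor
\State Initialize $I:=\emptyset$.
\For{each arriving element $i\in E$, lying in $E_\ell$}
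\If{$Q_i\le t_i$ and $(I\cap E_\ell)+i$ is independent in $N_\ell$}
\State Add $i$ to $I$.
\EndIf
\EndFor
\State \Return $I$.
\end{algorithmic}
\end{algorithm}

\begin{remark}
The layers are those of \cite{ABHM26} for the variables $X_i\bI(Q_i\le x_i)$, after each variable is replaced by $0$ with probability $1-\lambda$. Their algorithm finds the layers in polynomial time for rational finite-support inputs, and the cutoffs are then explicit. We make no running time claim for the mixture in Theorem~\ref{thm:crs} or the rule in Theorem~\ref{thm:reduction}.
\end{remark}

We analyze one layer at a time, and use the following notation whenever a layer $N=N_\ell$ is fixed. We divide its values by $\theta_\ell$, so that its scale is $1$. The symbols $r$ and $\cl$ refer to $N$, sums over $i$ range over $E_\ell$, and $\rho:=\rho_\ell$. We let $R\subseteq E_\ell$ be the set of eligible elements, $F:=\bE[r(R)]$, and $\ALG$ the expected reward from the layer.

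Two standard facts about greedy hold under every order. First, an eligible element is accepted if and only if it is not spanned by the eligible elements of its layer that precede it. Second, exactly $r(R)$ elements of the layer are accepted.

\begin{definition}\label{def:certificate}
A \emph{certificate} for a layer consists of numbers $\gamma_i\in[0,1]$ and $\beta_i\ge0$, and measurable functions $c_i:(0,\xi_i]\to[\gamma_i,1]$, such that
\begin{align}
&\ALG\ge F+\sum_i\int_0^{\xi_i}(v_i(s)-1)\,c_i(s)\,ds;\label{eqn:certReward}\\
&F+\sum_iz_i\gamma_i\ge\rho+\sum_i\xi_i\beta_i;\label{eqn:certRank}\\
&\beta_i\ge k(\gamma_i-a)\qquad\forall i.\label{eqn:certLink}
\end{align}
\end{definition}

Here $\gamma_i$ is a lower bound on the chance that $i$ is unblocked, and $\beta_i$ is the gain due to mixing, per unit of admitted mass.

\begin{theorem}\label{thm:certificate}
If every layer has a certificate, then Algorithm~\ref{alg:static} has expected reward at least $\alpha W(x)$.
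\end{theorem}

\begin{proof}
Fix a layer. We claim that
\begin{equation}\label{eqn:layerBound}
\ALG\ge\rho-\eta\,x(E_\ell).
\end{equation}
Let $\psi_i(v):=\gamma_i(v-1)^+-(1-v)^+$. Since $\gamma_i\le c_i(s)\le1$, the integrand in \eqref{eqn:certReward} is at least $\psi_i(v_i(s))$, which is non-increasing in $s$. Among functions from $(0,x_i]$ to $[0,1]$ with integral $\xi_i$, the indicator of $(0,\xi_i]$ has the largest integral against any non-increasing function. Therefore,
\[
\int_0^{\xi_i}\psi_i(v_i(s))\,ds\ge\int_0^{x_i}u(v_i(s))\,\psi_i(v_i(s))\,ds .
\]
Combining this with \eqref{eqn:certReward}, \eqref{eqn:certRank} and the definitions of $\xi_i$ and $z_i$, we get
\[
\ALG\ge\rho+\sum_i\int_0^{x_i}H_i(v_i(s))\,ds,\qquad H_i(v):=u(v)\big(\psi_i(v)+\beta_i\big)-\gamma_i(v-\lambda)^+ .
\]
To prove \eqref{eqn:layerBound}, it suffices to show that $H_i(v)\ge-\eta$ for all $v\ge0$. We consider the three cases in the definition of $u$.

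If $v\ge1$, then $H_i(v)=\beta_i-\delta\gamma_i$. Since $\beta_i\ge k(\gamma_i-a)^+$ and $k\ge\delta$,
\[
H_i(v)\ge\delta(\gamma_i-a)^+-\delta\gamma_i\ge-\delta a=-ka(2\alpha-a)\ge-k\alpha^2 .
\]
If $\lambda<v<1$, write $y:=v-\lambda$, so that $u(v)=y/k$ and $\psi_i(v)=y-\delta$. We apply \eqref{eqn:certLink} and use $\delta+ka=2k\alpha$. The terms involving $\gamma_i$ cancel:
\[
H_i(v)\ge\frac yk\big(y-\delta+k\gamma_i-ka\big)-\gamma_iy=-\frac{y(2k\alpha-y)}k\ge-k\alpha^2 .
\]
In the remaining case, $H_i(v)=0$. This establishes \eqref{eqn:layerBound}.

We now restore the scales and sum over the layers. By part~3 of Lemma~\ref{lem:layers} and \eqref{eqn:budget}, the total expected reward is at least
\[
\sum_\ell\theta_\ell\big(\rho_\ell-\eta\,x(E_\ell)\big)\ge(1-\eta)T\ge\alpha(1+\lambda)T\ge\alpha W(x).\qedhere
\]
\end{proof}

\section{Details of Results for Mixing Orders}\label{sec:details}

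\subsection{Positive Result: Proving Part 1 of Theorem~\ref{thm:explicit}}\label{sec:positive}

We run Algorithm~\ref{alg:static} with Poisson cutoffs and
\[
\alpha:=\frac12+\frac p{10},\qquad a:=0.37p,\qquad k:=p .
\]
This triple is admissible. Indeed, $2\alpha-a=1-0.17p\in[0,1]$. Also $2\alpha-1=k/5$, while for $p\le1/2$,
\[
\alpha(\alpha-a)=0.25-0.085p-0.027p^2\ge0.20075>1/5 .
\]
The policy does not depend on the arrival distribution. Fix any $p$-mixing $\cD$ and a layer $N$. By Theorem~\ref{thm:certificate}, it remains to construct a certificate.

The set $R$ contains each $i$ independently with probability $1-e^{-\xi_i}$. We regard $F=F(\xi)$ as a function of $\xi\in\bR_{\ge0}^{E_\ell}$, and define
\[
g_i:=\Pr[i\notin\cl(R)].
\]
Since $N$ is loopless, $g_i\ge\Pr[R=\emptyset]>0$. We need the following fact from \cite{DRY11}.

\begin{proposition}[proof in Appendix~\ref{pf:concave}]\label{prop:concave}
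The function $F$ is concave, and $\partial F/\partial\xi_i=g_i$.
\end{proposition}

\begin{lemma}\label{lem:rank}
For every $z\in B(N)$,
\begin{align}
F+\sum_iz_ig_i&\ge\rho,\label{eqn:first}\\
F+\sum_iz_ig_i(1-\ln g_i)&\ge\rho+\sum_i\xi_ig_i.\label{eqn:second}
\end{align}
\end{lemma}

\begin{proof}
On every sample path, $z(\cl(R))\le r(R)$. Taking expectations gives $\sum_iz_i(1-g_i)\le F$. This is \eqref{eqn:first}, because $\sum_iz_i=\rho$.

Inequality \eqref{eqn:second} is linear in $z$, so we may assume that $z$ is the indicator vector of a basis $B$. Define $\xi'_i:=-\ln g_i\ge0$ for $i\in B$, and $\xi'_i:=0$ otherwise. Under $\xi'$, the random set is a subset of $B$, so its rank is its size. Hence $F(\xi')=\sum_{i\in B}(1-g_i)$. By Proposition~\ref{prop:concave},
\[
\rho-\sum_{i\in B}g_i=F(\xi')\le F(\xi)+\sum_ig_i(\xi'_i-\xi_i)=F(\xi)-\sum_{i\in B}g_i\ln g_i-\sum_i\xi_ig_i,
\]
which rearranges to \eqref{eqn:second}.
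\end{proof}

We next bound the probability that an element is unblocked when it arrives. For an order $\sigma$, let $A_\sigma:=\{j\in E_\ell:j<_\sigma i\}$, where $i$ is the element under consideration, and define
\[
f_i:=\Pr[i\notin\cl(R\cap A_\Lambda)].
\]
We use Finner's generalization of H\"older's inequality \cite{Fin92}, in the following form. Let $(Z_j)_j$ be finitely many independent random variables. Let $(\phi_\sigma)_\sigma$ be finitely many bounded non-negative functions, where $\phi_\sigma$ depends only on $(Z_j)_{j\in A_\sigma}$. If weights $\omega_\sigma>0$ satisfy $\sum_{\sigma:j\in A_\sigma}\omega_\sigma\le1$ for every $j$, then
\begin{equation}\label{eqn:finner}
\bE\Big[\prod_\sigma\phi_\sigma^{\omega_\sigma}\Big]\le\prod_\sigma\bE[\phi_\sigma]^{\omega_\sigma}.
\end{equation}
(This follows by integrating out one variable at a time, applying H\"older's inequality to the factors that depend on it.)

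\begin{lemma}\label{lem:unblocked}
If $\xi_i>0$, then
\[
1\ge\frac{t_if_i}{\xi_i}\ge g_i^{1-p}\ge g_i(1-p\ln g_i).
\]
\end{lemma}

\begin{proof}
Let $g_i^-:=\Pr[i\notin\cl(R-i)]$, so that $g_i=e^{-\xi_i}g^-_i$. For $j\in E_\ell-i$ and $\sigma$ in the support of $\cD$, set
\[
Z_j:=\bI(j\in R),\qquad\phi_\sigma:=\bI(i\notin\cl(R\cap A_\sigma)),\qquad\omega_\sigma:=\frac{\Pr[\Lambda=\sigma]}{1-p}.
\]
Since $\cD$ is $p$-mixing, $\Pr[j<_\Lambda i]\le1-p$ for each $j$, so the weights satisfy the condition for \eqref{eqn:finner}. If $i\notin\cl(R-i)$, then every $\phi_\sigma$ equals $1$. Hence $g_i^-\le\prod_\sigma\bE[\phi_\sigma]^{\omega_\sigma}$. By the weighted AM--GM inequality,
\[
f_i=\sum_\sigma\Pr[\Lambda=\sigma]\,\bE[\phi_\sigma]\ge\prod_\sigma\bE[\phi_\sigma]^{\Pr[\Lambda=\sigma]}\ge(g_i^-)^{1-p}.
\]
By Jensen's inequality and $p\le1/2$,
\[
\frac{t_i}{\xi_i}=\int_0^1e^{-s\xi_i}\,ds\ge e^{-\xi_i/2}\ge e^{-(1-p)\xi_i}.
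\]
Multiplying the last two displays gives the middle inequality of the lemma. The first inequality holds since $t_i\le\xi_i$ and $f_i\le1$. The last one is $e^y\ge1+y$ at $y=-p\ln g_i$.
\end{proof}

\begin{proof}[Proof of part 1 of Theorem~\ref{thm:explicit}]
We verify Definition~\ref{def:certificate} for
\[
\gamma_i:=g_i(1-p\ln g_i),\qquad\beta_i:=pg_i,\qquad c_i(s):=t_if_i/\xi_i .
\]
We have $0\le\gamma_i\le g_i^{1-p}\le1$, and $c_i(s)\in[\gamma_i,1]$ by Lemma~\ref{lem:unblocked}. If $\xi_i=0$, then $c_i$ has an empty domain and $i$ is almost surely ineligible.

The event that $i$ is unblocked is independent of $Q_i$. Thus $i$ is accepted with probability $t_if_i$, and it contributes $f_i\int_0^{t_i}v_i(s)\,ds$ to the reward. Since $r(R)$ elements are accepted, $\sum_it_if_i=F$. Therefore,
\[
\ALG=F+\sum_if_i\int_0^{t_i}(v_i(s)-1)\,ds\ge F+\sum_{i:\xi_i>0}\frac{t_if_i}{\xi_i}\int_0^{\xi_i}(v_i(s)-1)\,ds .
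\]
The inequality holds because $t_i\le\xi_i$ and $v_i$ is non-increasing, so its average on $(0,t_i]$ is at least its average on $(0,\xi_i]$. This proves \eqref{eqn:certReward}.

Adding $1-p$ times \eqref{eqn:first} to $p$ times \eqref{eqn:second} gives exactly \eqref{eqn:certRank}. Finally, $-g_i\ln g_i\le1/e<0.37$. Hence $\gamma_i-a\le g_i$, which gives \eqref{eqn:certLink}. Theorem~\ref{thm:certificate} now completes the proof.
\end{proof}

\subsection{Almighty Adversary: Proving Part 2 of Theorem~\ref{thm:explicit}}\label{sec:almighty}

Lemma~\ref{lem:unblocked} is unavailable when the order depends on $R$, so we argue on each sample path instead. Let $q:=2p/3\le1/3$. We run Algorithm~\ref{alg:static} with plain cutoffs and
\[
\alpha:=\frac12+\frac p{20}=\frac12+\frac{3q}{40},\qquad a:=q,\qquad k:=\frac q{1-q}.
\]
Here $k\le1/2$ and $2\alpha-a=1-17q/20\in[0,1]$. Since $2\alpha-1=\frac3{20}k(1-q)$, the triple is admissible, because for $q\le1/3$,
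\[
\alpha(\alpha-a)-\frac{3(1-q)}{20}=\frac1{10}-\frac{11q}{40}-\frac{111q^2}{1600}\ge\frac1{1600}.
\]

Fix an adversary and a layer $N$. For $S\subseteq E_\ell$, let $K(S)$ be the union of the circuits of $N$ contained in $S$. An element $j\in S$ lies outside $K(S)$ if and only if $j\notin\cl(S-j)$. Deleting such elements lowers the rank by one each, so
\begin{equation}\label{eqn:cyclic}
r(K(S))=r(S)-|S\setminus K(S)| .
\end{equation}
The next lemma shows that an element spanned by $S$, but not by $K(S)$, can avoid being blocked by overtaking a single element.

\begin{lemma}\label{lem:pivot}
If $i\notin S$ and $i\in\cl(S)\setminus\cl(K(S))$, then $i\notin\cl(S-j)$ for some $j\in S$.
\end{lemma}

\begin{proof}
Take a circuit $C$ with $i\in C\subseteq S+i$. Since $i\notin\cl(K(S))$, some $j\in C-i$ lies outside $K(S)$, and so $j\notin\cl(S-j)$. On the other hand, $j\in\cl(C-j)\subseteq\cl(S-j+i)$. These two facts force $i\notin\cl(S-j)$.
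\end{proof}

\begin{proof}[Proof of part 2 of Theorem~\ref{thm:explicit}]
Now $R$ contains each $i$ independently with probability $\xi_i$. In this proof, let
\[
g_i:=\Pr[i\notin\cl(R-i)],\qquad d_i:=\Pr[i\in\cl(K(R-i))].
\]
These events are disjoint, so $g_i+d_i\le1$. We verify Definition~\ref{def:certificate} for
\[
\gamma_i:=g_i+q(1-g_i-d_i),\qquad\beta_i:=qg_i,\qquad c_i(s):=\Pr[i\text{ is accepted}\mid Q_i=s].
\]

Condition on all of the quantiles, and suppose that $i$ is eligible. If $i\notin\cl(R-i)$, then $i$ is accepted under every order. If $i\in\cl(R-i)\setminus\cl(K(R-i))$, take the element $j$ given by Lemma~\ref{lem:pivot} for $S=R-i$. Then $i$ is accepted whenever $i<_\Lambda j$, which has probability at least $p\ge q$ under the distribution that the adversary chose. Since $R-i$ is independent of $Q_i$, it follows that $c_i(s)\ge\gamma_i$ for $s\le\xi_i$. Moreover, $\sum_i\int_0^{\xi_i}c_i(s)\,ds$ is the expected number of accepted elements, which is $F$. Thus \eqref{eqn:certReward} holds with equality.

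Next, we use $z\in B(N)$ twice. Since $\cl(R-i)\subseteq\cl(R)$,
\[
F\ge\bE[z(\cl(R))]\ge\sum_iz_i(1-g_i).
\]
Since $\bE|R\setminus K(R)|=\sum_i\xi_ig_i$ and $K(R-i)\subseteq K(R)$, identity \eqref{eqn:cyclic} gives
\[
F-\sum_i\xi_ig_i=\bE[r(K(R))]\ge\bE[z(\cl(K(R)))]\ge\sum_iz_id_i .
\]
Add $1-q$ times the first inequality to $q$ times the second. As $(1-q)(1-g_i)+qd_i=1-\gamma_i$ and $\sum_iz_i=\rho$, the result is \eqref{eqn:certRank}.

Finally, $\gamma_i-a\le(1-q)g_i$, so $k(\gamma_i-a)\le qg_i$, which is \eqref{eqn:certLink}. Theorem~\ref{thm:certificate} now completes the proof.
\end{proof}

\subsection{Hardness Result: Proving Theorem~\ref{thm:hardness}}\label{sec:hardness}

\begin{proof}[Proof of Theorem~\ref{thm:hardness}]
Write $p:=p(\cD)$, and choose $i\ne j$ with $\Pr[j<_\Lambda i]=p$. Take the rank-1 uniform matroid. Let $X_i=1$, let $X_j=1/\eps$ with probability $\eps$ and $X_j=0$ otherwise, and let all other values be $0$. The prophet's value is $2-\eps$.

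Under an order in which $i$ precedes $j$, accepting $i$ yields $1$, and rejecting it yields at most $\bE[X_j]=1$ in expectation. Under any other order, the expected reward is at most $2$. Hence every online algorithm earns at most $(1-p)+2p=1+p$, even if it is told $\Lambda$. Letting $\eps\to0$ proves the first claim. The second follows because CRS guarantees imply prophet inequalities.
\end{proof}

\appendix

\section{Additions to Section~\ref{sec:policy}}

\subsection{Proof of Lemma~\ref{lem:layers}}\label{pf:layers}

We follow the construction of \cite{ABHM26}. For $i\in E$ and $\theta\ge0$, let
\[
G_i(\theta):=\int_0^{x_i}(v_i(s)-\lambda\theta)^+\,ds .
\]
This function is continuous and non-increasing, and $G_i(0)>0$. Since $M|E$ is loopless, for each non-empty $S\subseteq E$ the function $\sum_{i\in S}G_i(\theta)-\theta r(S)$ is strictly decreasing and has a unique root $\theta(S)>0$. Let $\theta_1$ be the largest of these roots, and let $E_1$ be an inclusion-maximal set that attains it. Then
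\[
\sum_{i\in S}G_i(\theta_1)\le\theta_1r(S)\qquad\forall S\subseteq E,
\]
with equality for $S=E_1$. Since $z_i=G_i(\theta_1)/\theta_1$ for $i\in E_1$, this proves part~1 for $\ell=1$.

By the maximality of $E_1$, the inequality is strict for $S=E_1\cup A$ whenever $A\subseteq E\setminus E_1$ is non-empty. Subtracting the equality for $E_1$ gives
\[
0\le\sum_{i\in A}G_i(\theta_1)<\theta_1\big(r(E_1\cup A)-r(E_1)\big).
\]
Hence $(M|E)/E_1$ is loopless, and all of its roots are smaller than $\theta_1$. We repeat the construction in this matroid until no elements remain. This proves part~1 for all $\ell$, with strictly decreasing scales.

For part~2, let $I_\ell$ be independent in $N_\ell$ for each $\ell$. By submodularity, adding $I_\ell$ to $I_1\cup\dots\cup I_{\ell-1}\subseteq S_{\ell-1}$ raises the rank in $M$ by at least $r(S_{\ell-1}\cup I_\ell)-r(S_{\ell-1})=|I_\ell|$. By induction, $I_1\cup\dots\cup I_m$ is independent in $M$.

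For part~3, set $\theta_{m+1}:=0$. Since $x\in P(M)$ and $\rho_\ell=r(S_\ell)-r(S_{\ell-1})$, summation by parts gives
\[
\sum_\ell\theta_\ell\,x(E_\ell)=\sum_\ell(\theta_\ell-\theta_{\ell+1})\,x(S_\ell)\le\sum_\ell(\theta_\ell-\theta_{\ell+1})\,r(S_\ell)=T .
\]
Finally, $v_i(s)\le\lambda\theta_\ell+(v_i(s)-\lambda\theta_\ell)^+$ for $i\in E_\ell$, and $\sum_{i\in E_\ell}G_i(\theta_\ell)=\theta_\ell\rho_\ell$. Therefore,
\[
W(x)\le\sum_\ell\big(\lambda\theta_\ell\,x(E_\ell)+\theta_\ell\rho_\ell\big)\le(1+\lambda)T .
\]

\section{Additions to Section~\ref{sec:details}}

\subsection{Proof of Proposition~\ref{prop:concave}}\label{pf:concave}

We reproduce the argument of \cite{DRY11}. For any set function $\phi$, conditioning on $R-i$ shows that
\[
\frac{\partial}{\partial\xi_i}\bE[\phi(R)]=e^{-\xi_i}\,\bE[\phi(R+i)-\phi(R-i)]=\bE[\phi(R+i)-\phi(R)].
\]
Taking $\phi=r$ gives $\partial F/\partial\xi_i=\Pr[i\notin\cl(R)]=g_i$. Applying the identity again, for any $i$ and $j$ (possibly equal),
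\begin{align*}
\frac{\partial^2F}{\partial\xi_i\,\partial\xi_j}&=\bE[r(R+i+j)-r(R+i)-r(R+j)+r(R)]\\
&=-\Pr\big[i,j\notin\cl(R)\text{ and }\cl(R+i)=\cl(R+j)\big].
\end{align*}
For fixed $R$, the condition $\cl(R+i)=\cl(R+j)$ partitions the elements outside $\cl(R)$ into classes. The quadratic form of the Hessian at a vector $y$ therefore equals $-\bE[\sum_Cy(C)^2]$, where $C$ ranges over these classes. This is non-positive, so $F$ is concave.

\end{document}
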